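\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\id}{\mathtt{id}}
\DeclareMathOperator{\cmp}{\mathtt{cmp}}
\DeclareMathOperator{\sort}{\mathtt{sort}}
\DeclareMathOperator{\mdev}{mdev}
\DeclareMathOperator{\tdev}{tdev}
\DeclareMathOperator{\exc}{exc}

\title{A Frozen Copy Suffices to Analyze\\ Na\"ive Sorting of Evolving Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{evolving data model}, the true order of $n$ items keeps changing while an algorithm tries to sort them. Na\"ive Sort repeatedly picks a random adjacent pair and puts it in order. Giakkoupis, Kiwi and Los (2024) proved that it attains maximum deviation $O(\log n)$ and total deviation $O(n)$ with high probability, under local rank perturbations that arrive at a bounded average rate.

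We give a short, elementary proof of this theorem in its full generality. We compare the process with a frozen copy, which receives the same comparisons but no perturbations. Two applications of Markov's inequality then give one recursion, from which both bounds follow. The proof does not need the perturbations to have mean zero, and it bounds the total deviation by $O(bn)$ for every rate $b\ge1$, constant or not.
\end{abstract}

\section{Introduction}

We revisit sorting in the evolving data model of Anagnostopoulos, Kumar, Mahdian and Upfal~\cite{AKMU11}. An algorithm keeps a list of $n$ items, and in each \emph{sorting step} it learns the current relative order of two of them. In between, unobserved \emph{mixing steps} make small random changes to the true order. The \emph{deviation} of an item is the distance from its position in the list to its true rank. One would like both the largest deviation and the sum of all deviations to stay small.

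The first results concern mixing steps that exchange two consecutive ranks, with a constant number $b$ of them per comparison. It was shown in~\cite{AKMU11} that total deviation $\Omega(n)$ is unavoidable, and that a variant of Quicksort attains $O(n\log\log n)$. Besa Vial et al.~\cite{BDEGJ18a} obtained $O(n)$ for $b=1$ using Insertion Sort, and their experiments~\cite{BDEGJ18b} indicated that simple quadratic algorithms do as well in much wider settings.

Giakkoupis, Kiwi and Los~\cite{GKL24} settled the problem by analyzing \emph{Na\"ive Sort}, in which every sorting step puts a uniformly random pair of neighbors in order. Their mixing steps are \emph{local rank perturbations}: the rank of a random item changes by a random amount $s$ with mean zero and a finite exponential moment. These steps have \emph{bounded average rate}: any $n$ consecutive sorting steps are accompanied by at most $bn$ mixing steps. Their main theorem says that for constant $b$, at any sufficiently large time $t=\Omega(n^2)$, the maximum deviation is $O(\log n)$ and the total deviation is $O(n)$ with high probability.

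\paragraph{Our Contributions.}
We give a simpler proof of that theorem, in the following form. The model is defined in Section~\ref{sec:model}.

\begin{theorem}\label{thm:main}
Consider Na\"ive Sort on $n\ge3$ items, started from any order, and let $\Delta$ be the initial maximum deviation. Suppose that the mixing steps are local rank perturbations with $\Exp[e^{\lambda|s|}]\le c$, and that their average rate is at most $b$, where $b\ge1$. For every $a\ge1$ there is a constant $C=C(a,\lambda,c)$ with the following property. If the first $t$ steps include at least
\[
  \min\{\,32n^2,\ Cn(\Delta+b\log n)\,\}
\]
sorting steps, then with probability at least $1-n^{-a}$, after step $t$ the maximum deviation is at most $Cb\log n$ and the total deviation is at most $Cbn$.
\end{theorem}

The condition on $t$ holds whenever $t\ge32(b+1)n^2$. For constant $b$ we thus recover the main theorem of~\cite{GKL24}, together with the refined convergence time stated there. Two small extensions come at no extra cost. The mean of $s$ may be arbitrary, and for growing $b$ the bound on the total deviation improves from $O(bn\log n)$ to $O(bn)$.

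The proof in~\cite{GKL24} pads the list with gaps, decomposes it into blocks, and maintains two target permutations that are repaired after every step. For the total deviation it adds a second argument, with partial resets of the targets, capped processes and a variant of Azuma's inequality. We need none of these devices. Our proof is self-contained, and its only tail estimates are Markov's inequality and the union bound.

\paragraph{Technical Overview.}
We measure disorder by the \emph{excess} $\exc_r$, the total amount by which the deviations exceed $r$. The main step is to show that a phase of $\Theta(rn)$ comparisons satisfies
\[
  \exc_r(\text{end})\ \le\ 2\exc_{2r}(\text{start})+O\big(rn\,e^{-\Omega(r/b)}\big)
\]
with high probability. The excess is zero for $r\ge n$, and each phase halves $r$. Stopping at $r=\Theta(b\log n)$ bounds the maximum deviation, and stopping at $r=\Theta(b)$ bounds the total deviation.

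To prove the recursion, we copy the list of ranks at the start of the phase. The copy undergoes comparisons at the same positions as the real list, but it decides them by its own entries, and it ignores mixing steps. Comparing the same two positions in two lists cannot increase any symmetric convex function of their difference. We use this fact twice.
\begin{itemize}
\item \emph{The copy becomes almost sorted.} By the fact, we may truncate all initial deviations at $2r$, at a cost of $2\exc_{2r}$. What remains is static sorting of 0/1 lists in windows of length $4r$.
\item \emph{The real list stays near the copy.} By the fact, only mixing steps can drive the two apart. Their effect on an entry is diffusive, of order $\sqrt{br}$, and so it rarely exceeds $r$.
\end{itemize}
In both parts the potential involves products of $k$ factors, so that it controls $k$ bad locations at once. This takes the place of a concentration inequality.

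\paragraph{Other Related Work.}
Several ingredients are borrowed. From~\cite{GKL24} we keep the general plan of setting the linear progress of sorting against the diffusive effect of mixing. That paper also uses phases of decreasing length, an exponential potential for each of the two effects, and separate accounting for large deviations. The frozen copy takes the role of its target permutations. Our potential for a single 0/1 list, and its drift inequality, are due to G\k{a}sieniec, Spirakis and Stachowiak~\cite{GSS23}, who combined them with the 0/1 principle~\cite[Section~5.3.4]{Knu98} to analyze Na\"ive Sort on static data. The contraction property is a classical rearrangement inequality (see~\cite{MOA11}, and~\cite{CT80} for the $\ell_1$ case), and its two-point $\ell_1$ and $\ell_\infty$ cases also appear in~\cite{GKL24}. We reprove all the facts we use.

Geometrically shrinking scales are familiar in static randomized sorting, for example from Goodrich's Annealing Sort~\cite{Goo14}. Bierwirth, Doerr and Lengler~\cite{BDL26} recently combined them with windows around 0/1 thresholds. For evolving orders, Alpay and Sar{\i}o\u{g}lu~\cite{AS26} study cyclic sweeps of adjacent comparisons. We know of no earlier proof of the main theorem of~\cite{GKL24} other than the original one.

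\paragraph{Road Map.}
Section~\ref{sec:prelims} defines the model and the frozen copy. Section~\ref{sec:phase} proves the recursion for one phase, and Section~\ref{sec:main} iterates it to obtain Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Some Basic Definitions}

We write $[n]=\{1,\dots,n\}$, and logarithms are natural. A \emph{list} is a vector $x=(x(1),\dots,x(n))$ in $\mathbb{R}^n$. We view permutations of $[n]$ as lists, and $\id=(1,\dots,n)$.

\begin{definition}[Deviations and Excess]
The \emph{maximum deviation} and \emph{total deviation} of a permutation $\pi$ are $\mdev(\pi)=\|\pi-\id\|_\infty$ and $\tdev(\pi)=\|\pi-\id\|_1$. The \emph{excess} over $r$ of two lists $x,y$ is
\[
  \exc_r(x,y)=\sum_{i\in[n]}\max\{|x(i)-y(i)|-r,\ 0\},
\]
and we abbreviate $\exc_r(\pi)=\exc_r(\pi,\id)$.
\end{definition}

We have $\exc_r(\pi)=0$ whenever $r\ge\mdev(\pi)$, and in particular whenever $r\ge n$. Moreover,
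\begin{equation}\label{eq:dev-exc}
  \mdev(\pi)\le r+\exc_r(\pi)
  \qquad\text{and}\qquad
  \tdev(\pi)\le rn+\exc_r(\pi).
\end{equation}

For $i\in[n-1]$, the \emph{comparator} $\cmp_i$ replaces entries $i$ and $i+1$ of a list by their minimum and their maximum, in that order. The map $\sort$ arranges a list in non-decreasing order. It is a fixed composition of comparators, for instance those of Bubble Sort.

\subsection{Evolving Sorting Model and Na\"ive Sort}\label{sec:model}

We use the model of~\cite{GKL24}, without the assumption of mean zero. Let $\pi_t(i)$ be the true rank, after $t$ steps, of the item in position $i$ of the maintained list. The permutation $\pi_0$ is arbitrary. There are two kinds of steps, and all their random choices are independent.
\begin{itemize}
\item A \emph{sorting step} applies $\cmp_i$ for a uniformly random $i\in[n-1]$.
\item A \emph{mixing step} draws a uniformly random $j\in[n]$ and an integer $s$ from a fixed distribution. The entry with value $j$ receives the value $j'=\max\{1,\min\{j+s,n\}\}$. Every other entry with a value between $j$ and $j'$, inclusive, has its value shifted by one towards $j$.
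\end{itemize}
We assume that $\Exp[e^{\lambda|s|}]\le c$ for constants $\lambda>0$ and $c\ge1$. Decreasing $\lambda$ if necessary, we take $\lambda\le1$.

The process is a sequence of \emph{rounds}, each made of one sorting step followed by some number of mixing steps. These numbers are independent of the random choices above, so we regard them as fixed. The \emph{average rate} is at most $b$ if any $n$ consecutive rounds contain at most $bn$ mixing steps.

\subsection{Phases and the Frozen Copy}

\begin{definition}[Phase and Frozen Copy]
For an integer $r\ge1$, an \emph{$r$-phase} is a fixed interval of steps with at least $16rn$ sorting steps and at most $48brn$ mixing steps. We write $\pi$ and $\pi'$ for the permutations at its start and its end, and $N$ for the composition of the comparators drawn during it. The \emph{frozen copy} is the permutation that starts at $\pi$, receives these comparators, and skips the mixing steps. Thus it ends at $N\pi$.
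\end{definition}

By the rate condition, any $m$ consecutive rounds with $16rn\le m\le48rn$ form an $r$-phase. This remains true if the last round is cut short anywhere after its sorting step.

A function on $\mathbb{R}^n$ is \emph{symmetric} if permuting the coordinates does not change its value.

\begin{lemma}[Contraction]\label{lem:contraction}
If $F\colon\mathbb{R}^n\to\mathbb{R}$ is symmetric and convex, then $F(\cmp_i x-\cmp_i y)\le F(x-y)$ for all lists $x,y$ and all $i\in[n-1]$.
\end{lemma}

\begin{proof}
Let $z=x-y$ and $z'=\cmp_i x-\cmp_i y$, and let $m\le M$ be the two numbers $z(i),z(i+1)$. In positions $i$ and $i+1$ we have $y+m\le x\le y+M$. Taking minima over these two positions gives $m\le z'(i)\le M$. Also $z'(i)+z'(i+1)=m+M$, and $z'$ agrees with $z$ elsewhere. Hence $z'$ is a convex combination of $z$ and the list obtained from $z$ by exchanging entries $i$ and $i+1$. On both of these lists $F$ takes the value $F(z)$.
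\end{proof}

\section{Bound on the Excess in One Phase}\label{sec:phase}

In this section we fix an $r$-phase and condition on all earlier steps, so that $\pi$ is fixed. With $a$ as in Theorem~\ref{thm:main}, we set
\[
  \alpha=\frac{\lambda^2}{3072\,c\,b}
  \qquad\text{and}\qquad
  K=\frac{2(a+5)}{\alpha b}=\frac{6144\,c\,(a+5)}{\lambda^2}.
\]
The constant $K$ depends on neither $n$ nor $b$. We will establish the following recursion.

\begin{proposition}[Recursion]\label{prop:recursion}
If $r\ge Kb$, then with probability at least $1-2n^{-a-2}$,
\begin{equation}\label{eq:recursion}
  \exc_r(\pi')\le2\exc_{2r}(\pi)+17K\,rn\,e^{-r/(Kb)}.
\end{equation}
\end{proposition}

The starting point is the triangle inequality, which gives
\begin{equation}\label{eq:split}
  \exc_r(\pi')\le\tdev(N\pi)+\exc_r(\pi',N\pi).
\end{equation}
We bound the first term using a potential $\Phi$ in Section~\ref{sec:phi}, and the second using a potential $\Psi$ in Section~\ref{sec:psi}. Both bounds have a parameter $k$, which we choose in Section~\ref{sec:combine}.

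\subsection{Analysis of the \texorpdfstring{$\Phi$}{Phi} Potential}\label{sec:phi}

We first show that the frozen copy ends almost sorted. Mixing steps play no role here.

\begin{lemma}[Sorting]\label{lem:sorting}
For every $k\in[n]$,
\[
  \Pr\big[\tdev(N\pi)>2\exc_{2r}(\pi)+16r^2(k-1)\big]\le\binom nk e^{-rk}.
\]
\end{lemma}

\begin{proof}
\emph{Truncation.}
Let $u(i)$ be the point of the interval $[i-2r,i+2r]$ nearest to $\pi(i)$. It is an integer between $i$ and $\pi(i)$, so $u\in[n]^n$, and we have $\|\pi-u\|_1=\exc_{2r}(\pi)$. By Lemma~\ref{lem:contraction}, neither $N$ nor $\sort$ increases $\ell_1$ distances. Since $\sort\pi=\id$,
\begin{align}
  \tdev(N\pi)
  &\le\|N\pi-Nu\|_1+\|Nu-\sort u\|_1+\|\sort u-\sort\pi\|_1\notag\\
  &\le2\exc_{2r}(\pi)+\|Nu-\sort u\|_1.\label{eq:truncate}
\end{align}

\emph{Reduction to 0/1 lists.}
For $j\in[n]$, let $w_j$ be the 0/1 list with $w_j(i)=1$ exactly when $u(i)>j$. Its \emph{window} is the set of positions $(j-2r,j+2r]\cap[n]$, which has size at most $4r$. As $|u(i)-i|\le2r$, the list $w_j$ has only zeros to the left of its window and only ones to the right. Comparators preserve this property, and $\cmp_i$ can change such a list only if $i$ and $i+1$ both lie in the window.

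Comparators commute with thresholding, so $Nu-\sort u=\sum_j(Nw_j-\sort w_j)$. Each summand has entries in $\{-1,0,1\}$ and vanishes outside its window. If $U$ denotes the number of indices $j$ for which $Nw_j$ is unsorted, it follows that
\begin{equation}\label{eq:windows}
  \|Nu-\sort u\|_1\le4rU.
\end{equation}
By \eqref{eq:truncate} and~\eqref{eq:windows}, the event in the lemma implies $U>4r(k-1)$. Then some $k$ of these $U$ indices are congruent modulo $4r$, and so their windows are pairwise disjoint. By the union bound, it suffices to fix a set $J\subseteq[n]$ of $k$ indices with pairwise disjoint windows, and to show that
\begin{equation}\label{eq:all-unsorted}
  \Pr[\,Nw_j\text{ is unsorted for all }j\in J\,]\le e^{-rk}.
\end{equation}

\emph{The potential of one list.}
Following~\cite{GSS23}, for a 0/1 list $w$ let
\[
  \phi(w)=\sum_{i\,:\,w(i)=1}2^{p(i)}\big(2^{q(i)}-1\big),
\]
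where $p(i)$ counts the ones before position $i$ and $q(i)$ counts the zeros after it. This is a non-negative integer, and it is zero exactly when $w$ is sorted. If the window of $w_j$ holds $h$ ones and $h'$ zeros, then $\phi(w_j)\le(2^h-1)(2^{h'}-1)<16^r$.

Consider a maximal run of ones in $w$ that ends at position $i$ and is followed by a zero. Along the run $q$ is constant and $p$ increases in unit steps, so the run contributes less than $2^{p(i)+q(i)+1}$ to $\phi(w)$. Applying $\cmp_i$ changes only the term of the run's last one, and lowers it by $2^{p(i)+q(i)-1}$. This is at least a quarter of the run's contribution. A run at the very end of the list contributes nothing, and all other comparators leave $w$ unchanged. Therefore
\begin{equation}\label{eq:phi-drop}
  \sum_{i=1}^{n-1}\big(\phi(w)-\phi(\cmp_i w)\big)\ge\frac{\phi(w)}4.
\end{equation}

\emph{The potential of $k$ lists.}
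Apply the comparators of the phase one at a time to the lists $w_j$, $j\in J$, and let $\Phi$ be the product of their $k$ current potentials. The windows are disjoint, so each comparator changes at most one factor. Hence, by~\eqref{eq:phi-drop}, the decreases of $\Phi$ under the $n-1$ possible comparators add up to at least $k\Phi/4$. Each sorting step thus multiplies $\Exp[\Phi]$ by at most $1-k/(4n)\le e^{-k/(4n)}$. There are at least $16rn$ such steps, so at the end of the phase
\[
  \Exp[\Phi]\le16^{rk}e^{-4rk}\le e^{-rk}.
\]
If all $k$ lists are unsorted then $\Phi\ge1$, and Markov's inequality gives~\eqref{eq:all-unsorted}.
\end{proof}

\subsection{Analysis of the \texorpdfstring{$\Psi$}{Psi} Potential}\label{sec:psi}

Next we show that the real permutation ends close to the frozen copy.

\begin{lemma}[Mixing]\label{lem:mixing}
For every $k\in[n]$,
\[
  \Pr\big[\exc_r(\pi',N\pi)>r(k-1)\big]\le\binom nk\big(2e^{-\alpha r/2}\big)^k.
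\]
\end{lemma}

\begin{proof}
At any moment of the phase, let $z$ be the real permutation minus the frozen copy, and let
\[
  \Psi=\sum_{S\subseteq[n],\ |S|=k}\ \prod_{i\in S}\cosh(\alpha z(i)).
\]
Initially $z=0$ and $\Psi=\binom nk$. As a function of $z$, the potential $\Psi$ is symmetric. It is also convex, being a positive combination of exponentials of linear forms. By Lemma~\ref{lem:contraction}, a sorting step cannot increase it. We claim that a mixing step multiplies its expectation by at most $1+\alpha k/(96bn)$.

\emph{Change of one entry.}
Consider a mixing step. Condition on the past and on $s$, so that only $j$ is random, and put $\ell=|s|$. The step changes $z$ to $z+\xi$, where $\|\xi\|_\infty\le\ell$ and $\|\xi\|_1\le2\ell$. Let $v$ be the value in position $i$ of the real permutation before the step. If $s\ge0$, it rises by $\min\{\ell,n-v\}$ when $j=v$, and it falls by one for $\min\{\ell,v-1\}$ other choices of $j$. If $s<0$, it falls by $\min\{\ell,v-1\}$ when $j=v$, and it rises by one for $\min\{\ell,n-v\}$ other choices. In both cases,
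\begin{equation}\label{eq:moments}
  \Exp[\xi(i)]=\frac{\min\{\ell,n-v\}-\min\{\ell,v-1\}}n,
  \qquad
  \Exp|\xi(i)|\le\frac{2\ell}n,
  \qquad
  \Exp[\xi(i)^2]\le\frac{2\ell^2}n.
\end{equation}

Let $f(x)=\log\cosh(\alpha x)$, which satisfies $f'(0)=0$, $|f'|\le\alpha$ and $0\le f''\le\alpha^2$. The entries of the frozen copy lie in $[n]$, so $v-n\le z(i)\le v-1$. If $\Exp[\xi(i)]>0$, then $v-1<\ell$ by~\eqref{eq:moments}, so $z(i)<\ell$ and $f'(z(i))\le\alpha^2\ell$. If $\Exp[\xi(i)]<0$, then $n-v<\ell$, so $z(i)>-\ell$ and $f'(z(i))\ge-\alpha^2\ell$. Since $|\Exp[\xi(i)]|\le\ell/n$, we always have $f'(z(i))\,\Exp[\xi(i)]\le\alpha^2\ell^2/n$. By Taylor's theorem,
\begin{equation}\label{eq:one-entry}
  \Exp\big[f(z(i)+\xi(i))-f(z(i))\big]
  \le f'(z(i))\,\Exp[\xi(i)]+\frac{\alpha^2}2\,\Exp[\xi(i)^2]
  \le\frac{2\alpha^2\ell^2}n.
\end{equation}

\emph{Change of the potential.}
The step multiplies the term of $\Psi$ indexed by $S$ by $e^X$, where
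\[
  X=\sum_{i\in S}\big(f(z(i)+\xi(i))-f(z(i))\big).
\]
By~\eqref{eq:one-entry}, $\Exp[X]\le2k\alpha^2\ell^2/n$. Also $|X|\le\alpha\sum_{i\in S}|\xi(i)|\le2\alpha\ell$, so~\eqref{eq:moments} gives $\Exp[X^2]\le2\alpha\ell\,\Exp|X|\le4k\alpha^2\ell^2/n$. From $e^X\le1+X+\frac12X^2e^{|X|}$ we obtain
\[
  \Exp[e^X]
  \le1+\frac{4k\alpha^2}n\,\ell^2e^{2\alpha\ell}
  \le1+\frac{32k\alpha^2}{\lambda^2n}\,e^{\lambda\ell},
\]
using $\ell^2\le(8/\lambda^2)e^{\lambda\ell/2}$ and $2\alpha\le\lambda/2$. Averaged over $s$, this is at most $1+32ck\alpha^2/(\lambda^2n)=1+\alpha k/(96bn)$. Summing over $S$ proves the claim.

\emph{End of the phase.}
There are at most $48brn$ mixing steps, so at the end $\Exp[\Psi]\le\binom nk e^{\alpha rk/2}$, where now $z=\pi'-N\pi$. Suppose that $\exc_r(\pi',N\pi)>r(k-1)$. Then the $k$ largest of the numbers $|z(i)|$ sum to more than $rk$. This is clear if they all exceed $r$. Otherwise they include all those that exceed $r$, of which there is at least one, and so their sum is at least $\exc_r(\pi',N\pi)+r>rk$. As $\cosh x\ge e^{|x|}/2$, it follows that $\Psi\ge2^{-k}e^{\alpha rk}$. Markov's inequality completes the proof.
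\end{proof}

\subsection{Proof of the Recursion}\label{sec:combine}

\begin{proof}[Proof of Proposition~\ref{prop:recursion}]
Given a real $\mu\ge1$, let $k=\lceil ne^{-\mu}\rceil\in[n]$. From $n\le ke^\mu$ we get $2^k\binom nk\le(2en/k)^k\le e^{3\mu k}$, and also $\log n\le\mu+k-1\le\mu k$. Therefore
\begin{equation}\label{eq:choose-k}
  k-1\le ne^{-\mu}
  \qquad\text{and}\qquad
  \binom nk\big(2e^{-(a+5)\mu}\big)^k\le e^{-(a+2)\mu k}\le n^{-a-2}.
\end{equation}
In Lemma~\ref{lem:sorting} we take the $k$ given by $\mu=2r/K$, for which $(a+5)\mu\le r$. In Lemma~\ref{lem:mixing} we take the $k$ given by $\mu=r/(Kb)$, for which $(a+5)\mu=\alpha r/2$. Both values of $\mu$ are at least $1$, because $r\ge Kb$. By \eqref{eq:split}, \eqref{eq:choose-k} and the union bound, with probability at least $1-2n^{-a-2}$,
\[
  \exc_r(\pi')\le2\exc_{2r}(\pi)+16r^2n\,e^{-2r/K}+rn\,e^{-r/(Kb)}.
\]
This implies~\eqref{eq:recursion}, since $re^{-r/K}\le K$ and $e^{-r/K}\le e^{-r/(Kb)}$.
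\end{proof}

\section{Bounds on the Maximum and Total Deviation}\label{sec:main}

It remains to apply the recursion along phases whose scales halve.

\begin{lemma}[Excess]\label{lem:excess}
Let $r\ge Kb$ be an integer and let $\Delta=\mdev(\pi_0)$. If the first $t$ steps include $T\ge32n\max\{r,\Delta\}$ sorting steps, then
\[
  \Pr\big[\exc_r(\pi_t)\le68K\,rn\,e^{-r/(Kb)}\big]\ge1-\tfrac12n^{-a}.
\]
\end{lemma}

\begin{proof}
Put $r_i=2^ir$, and let $L$ be the largest integer with $16n(r_L-r)\le T$. Then $L\ge1$. By maximality $32n\Delta\le T<32nr_L$, so $\Delta<r_L$ and $\exc_{r_L}(\pi_0)=0$.

The first $t$ steps form $T$ rounds, the last of which may be cut short. Going backwards from step $t$, split these rounds into consecutive groups numbered $0,\dots,L-1$. Group $i$ gets $16nr_i$ rounds, and the earliest group also gets the $T-16n(r_L-r)$ rounds left over. By maximality, fewer than $16nr_L=32nr_{L-1}$ are left over. Thus group $i$ is an $r_i$-phase for every $i$.

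For phases with $r_i\ge n$, inequality~\eqref{eq:recursion} always holds, as its left side is zero. There are at most $\log_2n$ other phases. By Proposition~\ref{prop:recursion}, the inequality holds for all phases, except with probability at most $2n^{-a-2}\log_2n\le\frac12n^{-a}$. In that case we chain the $L$ inequalities and use $r\ge Kb$ to get
\[
  \exc_r(\pi_t)
  \le\sum_{i=0}^{L-1}2^i\cdot17K\,r_in\,e^{-r_i/(Kb)}
  \le17K\,rn\,e^{-r/(Kb)}\sum_{i\ge0}4^ie^{1-2^i}.
\]
The last series is $1+4e^{-1}+16e^{-3}+64e^{-7}+\dots<4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $C=138K^2$, and let $r$ be either $\lceil Kb\rceil$ or $\lceil Kb\log n\rceil$. In both cases $Kb\le r\le2Kb\log n$. If $r\ge n$, the conclusion of Lemma~\ref{lem:excess} holds trivially. If $r<n$, then both $32n^2$ and $Cn(\Delta+b\log n)$ are at least $32n\max\{r,\Delta\}$, so the lemma applies. Hence, with probability at least $1-n^{-a}$, its bound holds for both values of $r$. By~\eqref{eq:dev-exc}, the choice $r=\lceil Kb\log n\rceil$ gives
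\[
  \mdev(\pi_t)\le r+68Kr\le Cb\log n,
\]
and the choice $r=\lceil Kb\rceil$ gives
\[
  \tdev(\pi_t)\le rn+68Krn\le Cbn.\qedhere
\]
\end{proof}

\begin{thebibliography}{BDE{+}18b}

\bibitem[AKMU11]{AKMU11}
A.~Anagnostopoulos, R.~Kumar, M.~Mahdian, and E.~Upfal.
Sorting and selection on dynamic data.
\emph{Theoretical Computer Science}, 412(24):2564--2576, 2011.

\bibitem[AS26]{AS26}
F.~Alpay and L.~Sar{\i}o\u{g}lu.
Comparison patrols on drifting orders: Certified rank maintenance, evolving planar maxima, and selection under drifting fitness.
arXiv:2606.15022, 2026.

\bibitem[BDE{+}18a]{BDEGJ18a}
J.~J. Besa Vial, W.~E. Devanny, D.~Eppstein, M.~T. Goodrich, and T.~Johnson.
Optimally sorting evolving data.
In \emph{Proc.\ ICALP}, pages 81:1--81:13, 2018.

\bibitem[BDE{+}18b]{BDEGJ18b}
J.~J. Besa Vial, W.~E. Devanny, D.~Eppstein, M.~T. Goodrich, and T.~Johnson.
Quadratic time algorithms appear to be optimal for sorting evolving data.
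In \emph{Proc.\ ALENEX}, 2018. arXiv:1805.05443.

\bibitem[BDL26]{BDL26}
M.~Bierwirth, C.~Doerr, and J.~Lengler.
Tight bounds for distance-unbiased sorting.
arXiv:2611.26135, 2026.

\bibitem[CT80]{CT80}
M.~G. Crandall and L.~Tartar.
Some relations between nonexpansive and order preserving mappings.
\emph{Proceedings of the American Mathematical Society}, 78(3):385--390, 1980.

\bibitem[GKL24]{GKL24}
G.~Giakkoupis, M.~Kiwi, and D.~Los.
Naively sorting evolving data is optimal and robust.
In \emph{Proc.\ FOCS}, 2024. arXiv:2404.08162.

\bibitem[Goo14]{Goo14}
M.~T. Goodrich.
Spin-the-bottle sort and annealing sort: Oblivious sorting via round-robin random comparisons.
\emph{Algorithmica}, 68, 2014. arXiv:1011.2480.

\bibitem[GSS23]{GSS23}
L.~G\k{a}sieniec, P.~Spirakis, and G.~Stachowiak.
New clocks, optimal line formation and self-replication population protocols.
In \emph{Proc.\ STACS}, 2023. arXiv:2111.10822.

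\bibitem[Knu98]{Knu98}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 3: Sorting and Searching}.
Addison-Wesley, second edition, 1998.

\bibitem[MOA11]{MOA11}
A.~W. Marshall, I.~Olkin, and B.~C. Arnold.
\emph{Inequalities: Theory of Majorization and Its Applications}.
Springer, second edition, 2011.

\end{thebibliography}

\end{document}
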